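\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Lad}{\mathsf{T}}
\newcommand{\Hull}{\mathsf{H}}
\newcommand{\Cross}{\mathsf{X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newenvironment{fthm}{\begin{mdframed}\begin{thm}}{\end{thm}\end{mdframed}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Quantum colorings of planar graphs]{Non-commutative crossovers and quantum colorings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
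Quantum $3$-colorability of graphs is undecidable. The classical reduction from arbitrary graphs to planar graphs does not apply to it, because the usual crossover gadget forces the two crossing measurements to commute. Our first result is a planar gadget across which two arbitrary measurements can pass, at the cost of multiplying the dimension by four. Our second result is that every synchronous game can be encoded in the $3$-coloring game of a planar graph with maximum degree four and bandwidth bounded by an absolute constant. It follows that quantum $3$-colorability of planar graphs is undecidable in the finite-dimensional, approximate, and commuting operator models, even on a class of graphs where the classical problem is solvable in linear time. The constructions rest on a planar system of constraints which forces two subspaces to meet trivially without forcing them to be orthogonal.
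\end{abstract}

\maketitle

\section{Introduction}

By an \textbf{algebra} we mean a nonzero unital $C^*$-algebra, and by a \textbf{measurement} in an algebra $\A$ we mean a finite family of projections with sum $1$. Such projections are pairwise orthogonal. A \textbf{$k$-coloring in $\A$} of a finite simple graph $G$ assigns to each vertex $v$ a measurement $P^v=(P^v_a)_{a\in\Z/k}$, in such a way that
$$P^u_aP^v_a=0\qquad\text{for every edge }uv\text{ and every color }a.$$
For $\A=\C$ this is an ordinary proper coloring. The \textbf{quantum chromatic number} $\chi_q(G)$ is the least $k$ for which $G$ has a $k$-coloring in some matrix algebra $M_d=M_d(\C)$. Equivalently, it is the least number of colors with which two entangled players can always win the coloring game on $G$ \cite{CMNSW}.

Ji \cite{Ji} and Harris \cite{Harris} showed that the reduction of satisfiability to $3$-coloring can be carried out for operators. Together with the work of Slofstra \cite{Slofstra19}, this implies that no algorithm decides whether $\chi_q(G)\leq 3$. Culf and Mastel \cite{CM} proved a version with a gap. Undecidability has since been extended to colorings by odd cycles by Ciardo, Joubert, and Mottet \cite{CJM}, and to every number of colors $k\geq 4$ by Culf \cite{Culf} and by Kidmose-Frederiksen and Nielsen \cite{KN}.

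These results leave open the case of planar graphs. Classically, Garey, Johnson, and Stockmeyer \cite{GJS} proved that $3$-coloring remains NP-complete for planar graphs of maximum degree four. There is reason to doubt that the quantum problem behaves in the same way, since planarity is known to suppress quantum effects in related settings. Arkhipov \cite{Arkhipov} considered parity constraints placed at the vertices of a graph, with variables on the edges, and proved that on a planar graph such a system has a matrix solution only if it has a classical one. Man\v{c}inska and Roberson \cite{MR} proved that quantum isomorphic graphs receive equally many homomorphisms from each planar graph. As far as we know, it had not been determined whether a planar graph can satisfy $\chi_q(G)<\chi(G)$ at all.

We show that planar graphs are in fact as complicated as arbitrary ones. Our first goal is to make two non-commuting measurements cross each other in the plane. Our second is to encode an arbitrary game in a long and narrow planar graph.

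\subsection{A crossover for non-commuting measurements}

The proof in \cite{GJS} draws a graph in the plane and replaces each crossing by a fixed gadget with four terminals, in which opposite terminals must receive the same color. We will see in Lemma \ref{lem:classical_crossover} that in any operator coloring of this gadget, all of the measurements commute. Inserting it at a crossing may therefore destroy quantum colorings. The following theorem supplies a replacement.

\begin{fthm}\label{thm:crossover}
There is a plane graph $Q$, with vertices $t_1,t_2,t_3,t_4$ occurring in this order on its outer face, which has the following properties for every algebra $\A$.
\begin{itemize}
\item \textbf{Soundness:} Every $3$-coloring of $Q$ in $\A$ satisfies $P^{t_1}=P^{t_3}$ and $P^{t_2}=P^{t_4}$.
\item \textbf{Completeness:} For any two measurements $(A_a)_{a\in\Z/3}$ and $(B_a)_{a\in\Z/3}$ in $\A$, there is a $3$-coloring of $Q$ in $\A\otimes M_4$ with $P^{t_1}_a=A_a\otimes 1$ and $P^{t_2}_a=B_a\otimes 1$ for all $a$.
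\end{itemize}
\end{fthm}

One factor $M_4$ can serve any number of copies of $Q$, so the cost in dimension does not grow with the number of crossings.

\subsection{Universality and undecidability}

Colorings are a special case of the following notion.

\begin{defn}
A \textbf{synchronous game} consists of a finite set of questions, a finite set of answers to each question, and a list of forbidden pairs $((x,a),(y,b))$, where $a$ is an answer to $x$ and $b$ is an answer to $y$. A \textbf{perfect strategy in $\A$} assigns to each question $x$ a measurement $(E^x_a)_a$ in $\A$, with $E^x_aE^y_b=0$ for every forbidden pair.
\end{defn}

Recall that a graph has \textbf{bandwidth} at most $B$ if its vertices can be numbered by distinct integers so that adjacent vertices differ by at most $B$.

\begin{fthm}\label{thm:universal}
There are an absolute constant $B$ and a polynomial-time algorithm which, given a synchronous game $\mathcal{G}$, produces an integer $d\geq 1$ and a planar graph $G$ of maximum degree at most $4$ and bandwidth at most $B$, with the following properties for every algebra $\A$.
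\begin{itemize}
\item \textbf{Soundness:} If $G$ has a $3$-coloring in $\A$, then $\mathcal{G}$ has a perfect strategy in $e\A e$ for some nonzero projection $e\in\A$.
\item \textbf{Completeness:} If $\mathcal{G}$ has a perfect strategy in $\A$, then $G$ has a $3$-coloring in $\A\otimes M_d$.
\end{itemize}
\end{fthm}

The usual models of entanglement correspond to classes of algebras \cite{PSSTW,KPS,OP}. A strategy or coloring has \textbf{type} $q$ if $\A$ is a matrix algebra, type $qa$ if $\A$ is an ultrapower $\mathcal{R}^\omega$ of the hyperfinite $\mathrm{II}_1$ factor, type $qc$ if $\A$ has a tracial state, and type $C^*$ if $\A$ is arbitrary. The corresponding chromatic numbers satisfy
\begin{equation}\label{eq:chain}
\chi\geq\chi_q\geq\chi_{qa}\geq\chi_{qc}\geq\chi_{C^*}.
\end{equation}
Let $\mathcal{P}$ be the class of planar graphs of maximum degree at most $4$ and bandwidth at most $B$.

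\begin{cor}\label{cor:undecidable}
The following statements hold.
\begin{itemize}
\item \textbf{Undecidability:} For each $t\in\{q,qa,qc,C^*\}$, no algorithm decides whether a given $G\in\mathcal{P}$ has $\chi_t(G)\leq 3$. For $t=q$ the problem is $\mathsf{RE}$-complete.
\item \textbf{Separation:} For each of the four inequalities in \eqref{eq:chain}, there is a graph in $\mathcal{P}$ for which the two sides equal $4$ and $3$.
\end{itemize}
\end{cor}

This settles the decidability of quantum $k$-coloring on planar graphs of maximum degree $\Delta$ for all $k$ and $\Delta$: the problem is undecidable exactly when $k=3$ and $\Delta\geq 4$. Indeed, for $k\geq 4$ the answer is always yes, by the Four Color Theorem \cite{AH}. For $k\leq 2$ the problem is the classical one, since an edge $uv$ in a $2$-coloring forces $P^u_0=P^v_1$. For $k=3$ and $\Delta\leq 3$, Brooks' theorem \cite{Brooks} gives an ordinary coloring unless some component is $K_4$. The graph $K_4$ has no $3$-coloring in any algebra, because its twelve projections would have sum $4$, while each color contributes at most $1$.

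The bound on the bandwidth has no counterpart in \cite{GJS}. Graphs in $\mathcal{P}$ have bounded treewidth, so their ordinary $3$-colorability can be decided in linear time \cite{Courcelle}. All of our results concern perfect strategies, and we make no claim about a gap.

\subsection{Transversality}

We describe the mechanism informally, and indicate which ingredients come from earlier work. Call two projections \textbf{transverse} if their ranges intersect in $0$. For commuting projections this means that they are orthogonal, but in general it is much weaker. Transversality can be enforced by nesting copies of an eight-vector configuration of Kochen and Specker \cite{KS}. Nested configurations of this kind are known in the study of contextuality, from the work of Cabello and Garc\'ia-Alcaine \cite{CG} and of Ramanathan et al.\ \cite{RRHPHH}. What matters here is that they are planar.

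From transversality constraints we build a planar gadget which computes the smallest subspace containing a given subspace and invariant under a given measurement. With this gadget, a projection $p\otimes 1$ can be recovered from a piece $p\otimes\pi$ of it. To cross $p$ and $q$, we shrink them to the orthogonal pieces $p\otimes\pi$ and $q\otimes(1-\pi)$, cross these pieces classically, and recover the originals on the other side. The same gadget can move the blocks of a block diagonal projection one place along. This lets a bounded number of wires carry arbitrarily many variables.

Storing many operators in one block diagonal operator, and reaching them by a shift, is familiar from the generator problem for operator algebras \cite{OZ}. Gadgets which become satisfiable after tensoring with a fixed matrix algebra appear in \cite{Slofstra19}. To pass from constraints to graphs, we use Ji's triangular prism \cite{Ji} and the two gadgets of \cite{GJS}, for which we prove the operator versions that we need. For a different problem on graphs of small degree, the recent preprint \cite{QPM} on quantum perfect matchings shows that the quantum independence number of $4$-regular line graphs is not computable.

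\section{Preliminaries on constraint systems}\label{sec:prelim}

Most of our work takes place with Boolean constraints, in the sense of Cleve and Mittal \cite{CleveMittal}, and graphs return only in Section \ref{sec:colorings}. Here we fix the language. When we speak of the range of a projection in $\A$, we refer to a fixed faithful unital representation of $\A$ on a Hilbert space.

If $P^1,\ldots,P^k$ are commuting measurements, then the products $P^1_{a_1}\cdots P^k_{a_k}$ form a measurement, called their \textbf{joint measurement}. We say that $P^1,\ldots,P^k$ \textbf{satisfy} a relation $R$ if they commute and this product vanishes for every $(a_1,\ldots,a_k)\notin R$. We regard a projection $p$ as the measurement $(1-p,p)$ with outcomes $0$ and $1$.

\begin{defn}
A \textbf{system} consists of finitely many variables and finitely many constraints. A \textbf{constraint} is a tuple $(z_1,\ldots,z_k)$ of distinct variables together with a nonempty relation $R\subset\{0,1\}^k$. A \textbf{solution in $\A$} assigns a projection in $\A$ to each variable, so that the projections in each constraint satisfy its relation. The \textbf{incidence graph} of a system joins each constraint to its variables, and the system is \textbf{planar} if this graph is planar.
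\end{defn}

We write constraints as formulas about the integers $0$ and $1$, such as $p\leq c$, $e=cd$, or $a=x+y$. In a solution the variables involved commute, and the formula holds for the operators. We use the same letter for a variable and its value.

\begin{lem}\label{lem:gluing}
Let $(\varepsilon_j)_j$ be a measurement in $\A$, and for each $j$ let $\sigma_j$ be a solution of a given system in $M_d$. Then $z\mapsto\sum_j\varepsilon_j\otimes\sigma_j(z)$ is a solution in $\A\otimes M_d$. The same holds for colorings of a graph.
\end{lem}

\begin{proof}
The $\sigma_j$ together form a solution in $\bigoplus_jM_d$. Apply the unital $*$-homomorphism $(m_j)_j\mapsto\sum_j\varepsilon_j\otimes m_j$.
\end{proof}

\begin{lem}\label{lem:ternary}
From a synchronous game one can compute in polynomial time a system, with at most three variables in each constraint, which has a solution in $\A$ if and only if the game has a perfect strategy in $\A$.
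\end{lem}

\begin{proof}
For a question $x$ with answers $1,\ldots,k$, take variables $z_{x,1},\ldots,z_{x,k}$ and $s_{x,0},\ldots,s_{x,k}$, with the constraints
$$s_{x,0}=0,\qquad s_{x,a}=s_{x,a-1}+z_{x,a}\quad(1\leq a\leq k),\qquad s_{x,k}=1.$$
These can be satisfied exactly when $(z_{x,a})_a$ is a measurement. For each forbidden pair add the constraint $z_{x,a}z_{y,b}=0$, read as $z_{x,a}=0$ if the two variables coincide. Orthogonal projections commute, so this imposes nothing beyond orthogonality.
\end{proof}

To keep track of bandwidth we use the following notion.

\begin{defn}
A graph is \textbf{$w$-layered} if its vertices are partitioned into sets $L_1,L_2,\ldots$ of size at most $w$, so that the ends of each edge lie in the same layer or in consecutive layers. A system is $w$-layered if its incidence graph is.
\end{defn}

A $w$-layered graph has all degrees less than $3w$. Numbering the vertices layer by layer shows that its bandwidth is less than $2w$.

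\section{The non-commutative crossover}\label{sec:crossover}

In this section we construct three planar systems, each from copies of the previous one. The last of them is the Boolean form of Theorem \ref{thm:crossover}. For a unit vector $u$, we write $[u]$ for the projection onto the line it spans.

\subsection{Ladders}

\begin{defn}
The \textbf{ladder} $\Lad(p,q)$ has variables $p_i,q_i$ for $0\leq i\leq 8$, where $p_0=p$ and $q_0=q$. For each $0\leq i\leq 7$ and each of the two variables $e\in\{p_{i+1},q_{i+1}\}$, it has two more variables $c_e,d_e$ and the three constraints
\begin{equation}\label{eq:rung}
p_i\leq c_e,\qquad q_i\leq d_e,\qquad e=c_ed_e.
\end{equation}
Finally, it has the constraint $p_8q_8=0$.
\end{defn}

\begin{lem}\label{lem:ladder}
The ladder has the following properties.
\begin{itemize}
\item \textbf{Planarity:} Its incidence graph can be drawn in the plane with $p$ and $q$ on the outer face.
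\item \textbf{Soundness:} In any solution, $p$ and $q$ are transverse.
\item \textbf{Completeness:} Any pair of orthogonal projections $p,q$ extends to a solution. So does the pair $[u],[v]\in M_3$, for unit vectors $u,v\in\R^3$ with $|\langle u,v\rangle|\in\{3/5,4/5\}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $i$. For each choice of $e$, the three constraints \eqref{eq:rung} and the variables $c_e,d_e$ form the interior of a path from $p_i$ to $q_i$. The two paths make up a cycle $C_i$, and each of $p_{i+1},q_{i+1}$ is joined to $C_i$ by one edge. Draw $C_0,\ldots,C_7$ as concentric circles, with $C_0$ outermost. Two edges between consecutive circles can always be drawn disjointly, and the last constraint fits in the innermost disk together with $p_8$ and $q_8$.

For soundness, suppose that $p_i\psi=q_i\psi=\psi$. Then $c_e\psi=d_e\psi=\psi$, so $e\psi=\psi$ for both choices of $e$. By induction, a vector fixed by $p$ and $q$ is fixed by $p_8q_8=0$.

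For completeness, first suppose that $p_iq_i=0$ for some $i$. Then the remaining steps can be completed by putting $c_e=p_i$, $d_e=q_i$ and $e=0$ at step $i$, and continuing in the same way. This deals with orthogonal pairs.

Now suppose that $p_i=[u]$ and $q_i=[v]$, where $\langle u,v\rangle=(k-2)/k$ for an integer $k\geq 3$. In a suitable orthonormal basis of $\R^3$,
$$u=\frac{(\sqrt{k-1},1,0)}{\sqrt{k}},\qquad v=\frac{(\sqrt{k-1},-1,0)}{\sqrt{k}}.$$
Let $w$ be either of the unit vectors
$$w_\pm=\frac{(\sqrt{k-2},0,\pm1)}{\sqrt{k-1}}.$$
Then $\langle u,w\rangle=\langle v,w\rangle=\sqrt{(k-2)/k}$, so that $\langle u,w\rangle\langle v,w\rangle=\langle u,v\rangle$. This equation says that the three nonzero vectors
$$w,\qquad u-\langle u,w\rangle w,\qquad v-\langle v,w\rangle w$$
are pairwise orthogonal. Hence the projections $c$ and $d$ onto the planes spanned by $u,w$ and by $v,w$ commute, and $cd=[w]$. We may therefore satisfy \eqref{eq:rung} with $p_{i+1}=[w_+]$ and $q_{i+1}=[w_-]$. Since $\langle w_+,w_-\rangle=(k-3)/(k-1)$, one step replaces $k$ by $k-1$.

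After changing the sign of $v$ if necessary, the values $3/5$ and $4/5$ correspond to $k=5$ and $k=10$. Within eight steps we reach $k=2$, where the projections are orthogonal.
\end{proof}

\subsection{The hull gadget}

\begin{defn}
Let $f=(f_1,\ldots,f_4)$ be a tuple of variables. The \textbf{hull gadget} $\Hull(x,y,a;f)$ consists of:
\begin{itemize}
\item[(H1)] a constraint on the five variables $a,f_1,\ldots,f_4$, with relation $f_1+\cdots+f_4=1$;
\item[(H2)] the constraint $a=x+y$;
\item[(H3)] four ladders $\Lad(y,f_k)$, for $1\leq k\leq 4$, each with its own auxiliary variables.
\end{itemize}
\end{defn}

The relation in (H1) does not involve $a$. We include $a$ in that constraint so that it must commute with each $f_k$.

The incidence graph consists of five strands running from (H1) to $y$. Four of them pass through some $f_k$ and then through a ladder. The fifth passes through $a$ and (H2), and has $x$ attached to it. Drawing the strands side by side, with the fifth outermost, we obtain a plane drawing in which (H1) and $x$ lie on the outer face.

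\begin{lem}\label{lem:hull_sound}
In any solution of $\Hull(x,y,a;f)$, the range of $a$ is the closed linear span of the subspaces $f_k(\ran x)$, $1\leq k\leq 4$. In particular, $a$ and $y$ are determined by $x$ and $f$, and they vanish if $x$ does.
\end{lem}

\begin{proof}
Let $V$ be this closed span. Since $f$ is a measurement, $V$ contains $\ran x$ and is invariant under each $f_k$. The range of $a$ also contains $\ran x$ and is invariant under each $f_k$, so $V\subset\ran a$.

Put $W=\ran a\cap V^\perp$. This subspace is invariant under the self-adjoint operators $f_k$. On $W$ we have $a=1$ and $x=0$, so $W\subset\ran y$. By Lemma \ref{lem:ladder},
$$f_kW\subset\ran y\cap\ran f_k=0$$
for each $k$. Summing over $k$ gives $W=0$.
\end{proof}

We now exhibit solutions. Let $e_0,e_1$ be the standard basis of $\C^2$, and consider the second orthonormal basis
$$u_0=\tfrac15(3e_0+4e_1),\qquad u_1=\tfrac15(4e_0-3e_1).$$
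In $M_4=M_2\otimes M_2$, put $\pi_i=[e_i]\otimes1$ for $i=0,1$. Let $\varphi_1,\ldots,\varphi_4$ be the four projections $[u_j]\otimes[e_l]$, in any order. They form a measurement.

\begin{lem}\label{lem:hull_complete}
For any projection $p\in\A$ and any $i\in\{0,1\}$, the assignment
$$x=p\otimes\pi_{1-i},\qquad y=p\otimes\pi_i,\qquad a=p\otimes1,\qquad f_k=1\otimes\varphi_k$$
extends to a solution of $\Hull(x,y,a;f)$ in $\A\otimes M_4$.
\end{lem}

\begin{proof}
The constraints (H1) and (H2) hold, so we need only solve the ladders. Write $\varphi_k=[u_j]\otimes[e_l]$, and let $L$ be the line spanned by $e_i\otimes e_{1-l}$. On $L$ we have $\pi_i=1$ and $\varphi_k=0$. On the three-dimensional space $L^\perp$, these operators are the rank one projections onto the real unit vectors $e_i\otimes e_l$ and $u_j\otimes e_l$, whose inner product has absolute value $3/5$ or $4/5$. Applying Lemma \ref{lem:ladder} on $L$ and on $L^\perp$, we obtain a solution of $\Lad(\pi_i,\varphi_k)$ in $M_4$.

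The same lemma gives a solution of $\Lad(0,\varphi_k)$ in $M_4$. Combining the two by Lemma \ref{lem:gluing}, with the measurement $(p,1-p)$, gives a solution of $\Lad(p\otimes\pi_i,1\otimes\varphi_k)$.
\end{proof}

\begin{rmk}
The second tensor factor $M_2$ is present only to give the ladders a third dimension in which to move.
\end{rmk}

\subsection{Crossing two projections}

\begin{defn}
The system $\Cross$ is built from four disjoint hull gadgets $\Hull(x_i,y_i,a_i;f^i)$, indexed by $i\in\Z/4$, as follows.
\begin{itemize}
\item For each $i$, add a variable $s_i$, called a \textbf{terminal}, and a tuple $g^i$ of four variables.
\item Replace the constraint (H1) of the $i$th gadget by a single constraint $J_i$ on the variables $s_i,a_i,f^i,g^{i-1},g^i$, with relation
$$s_i=a_i,\qquad g^{i-1}=f^i=g^i,\qquad f^i_1+\cdots+f^i_4=1.$$
\item Add one constraint $Z$ on $x_1,\ldots,x_4$, with relation $x_1=x_3$ and $x_2=x_4$.
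\end{itemize}
\end{defn}

\begin{prop}\label{prop:cross}
The incidence graph of $\Cross$ can be drawn in a disk without crossings, with $s_1,s_2,s_3,s_4$ in this order on the boundary. Every solution has $s_1=s_3$ and $s_2=s_4$. For any projections $p,q\in\A$, there is a solution in $\A\otimes M_4$ with $s_1=p\otimes1$ and $s_2=q\otimes1$.
\end{prop}

\begin{proof}
The drawing is a wheel with hub $Z$. Its $i$th spoke is the $i$th hull gadget, which has $x_i$ and $J_i$ on its outer face. The part of the rim from $J_i$ to $J_{i+1}$ consists of four parallel paths, one through each variable of $g^i$. The terminal $s_i$ is attached to $J_i$ from the outside.

In any solution the four tuples $f^i$ are equal, and $J_i$ implies (H1). Since $x_1=x_3$, Lemma \ref{lem:hull_sound} gives $a_1=a_3$, and hence $s_1=s_3$. In the same way $s_2=s_4$.

Given $p$ and $q$, put $f^i_k=g^i_k=1\otimes\varphi_k$ and
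\begin{align*}
s_1=s_3=a_1=a_3&=p\otimes1, & x_1=x_3&=p\otimes\pi_0,\\
s_2=s_4=a_2=a_4&=q\otimes1, & x_2=x_4&=q\otimes\pi_1.
\end{align*}
The constraints $J_i$ hold, and Lemma \ref{lem:hull_complete} completes the four hull gadgets. The projections $p\otimes\pi_0$ and $q\otimes\pi_1$ are orthogonal, so they commute and $Z$ holds as well.
\end{proof}

\begin{cor}\label{cor:planarize}
For each $w$ there is a $w'$ with the following property. Any $w$-layered system $S$ can be converted in polynomial time to a planar $w'$-layered system $S^\times$, so that a solution of $S^\times$ in $\A$ gives a solution of $S$ in $\A$, and a solution of $S$ in $\A$ gives a solution of $S^\times$ in $\A\otimes M_4$.
\end{cor}

\begin{proof}
Place the layer $L_t$ in the strip $(t,t+1)\times\R$, with all vertices in general position, and draw the edges as segments. At most $3w^2$ edges meet a given strip, so each strip contains at most $9w^4$ crossings.

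Put a small copy of $\Cross$ at each crossing, with a pair of opposite terminals on each of the two edges. Consider an edge from a variable $z$ to a constraint $C$ which has at least one crossing. Following the edge, join $z$ to the first terminal by an equality constraint, and join each outgoing terminal to the next incoming terminal in the same way. In the constraint $C$, replace $z$ by the last terminal. The resulting system $S^\times$ is planar.

Assign each copy of $\Cross$ to the layer of its strip, and each new equality constraint to the layer of one of its variables. An original edge meets at most two strips, which are consecutive, so this is a layering whose width is bounded in terms of $w$.

By Proposition \ref{prop:cross}, in a solution of $S^\times$ all of the terminals along an edge equal its variable $z$. We therefore obtain a solution of $S$ by restriction. Conversely, given a solution of $S$, assign $z\otimes1$ to each variable $z$ and to the terminals along its edges, and complete each copy of $\Cross$ by Proposition \ref{prop:cross}. No constraint involves non-terminal variables from two different copies, so all of the copies may use the same factor $M_4$.
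\end{proof}

\section{Bounding the width}\label{sec:width}

In this section we show that every system with small constraints can be simulated by one of bounded width. Planarity plays no role here, since Corollary \ref{cor:planarize} will provide it afterwards.

\begin{prop}\label{prop:width}
There is an absolute constant $w$ with the following property. Let $S$ be a system with variables $z_0,\ldots,z_{n-1}$, where $n\geq1$, and with at most three variables in each constraint. One can compute in polynomial time a $w$-layered system $S'$ such that:
\begin{itemize}
\item \textbf{Soundness:} A solution of $S'$ in $\A$ gives a solution of $S$ in $e\A e$, for some nonzero projection $e\in\A$.
\item \textbf{Completeness:} A solution of $S$ in $\A$ gives a solution of $S'$ in $\A\otimes M_{4n}$.
\end{itemize}
\end{prop}

\subsection{The construction}

We begin with ten \textbf{global variables}: $D$, $E$, and two tuples $f,f'$ of length four. In the intended solution, $D$ is block diagonal with the $z_i$ among its blocks, and $E$ marks one block.

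A \textbf{shift} from a variable $x$ to a new variable $x''$ consists of two hull gadgets
$$\Hull(x,x',a;f)\qquad\text{and}\qquad\Hull(x',x'',a';f'),$$
in which all variables other than $x$, $f$, and $f'$ are new. We call $a$ the \textbf{hull variable} of the shift. A chain of $i$ shifts is obtained by starting each shift where the previous one ends. A chain of $0$ shifts ends at its starting variable.

Define a system $S_0$ by the following two steps.
\begin{itemize}
\item \textbf{Testing the constraints:} Let $C$ be a constraint of $S$, on the variables $z_{i_1},\ldots,z_{i_k}$ and with relation $R$. For $j=1,\ldots,k$ in turn, add a new chain of $i_j$ shifts from $D$, ending at a variable $D_{C,j}$, followed by a new variable $z_{C,j}$ and the constraint $z_{C,j}=ED_{C,j}$. Then add the constraint
\begin{equation}\label{eq:test}
E=0\quad\text{or}\quad(z_{C,1},\ldots,z_{C,k})\in R.
\end{equation}
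Do this for each $C$, one after another.
\item \textbf{Testing that $E\neq0$:} Add a variable $o_0$ with the constraint $o_0=0$, and a chain of $n$ shifts from $E$, with hull variables $a_0,\ldots,a_{n-1}$. Immediately after the gadget which introduces $a_j$, add a variable $o_{j+1}$ and the constraint $o_{j+1}=o_j+a_j$. End with the constraint $o_n=1$.
\end{itemize}

This describes $S_0$ as an ordered list of items, each of which is a hull gadget or a single constraint on at most four variables. Wherever we cut the list, at most thirteen variables occur on both sides of the cut: the ten global variables and at most three others.

To obtain $S'$, give each variable a separate copy for every item from its first occurrence to its last. Let each item use its own copies, and join consecutive copies by equality constraints. The $t$th layer consists of the $t$th item, the copies belonging to it, and the equality constraints leading to the next item. The size of a layer is bounded by an absolute constant $w$. Solutions of $S'$ are the same as solutions of $S_0$, so we work with $S_0$ from now on.

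\subsection{Proof of Proposition \ref{prop:width}}

\begin{proof}[Proof of soundness]
Take a solution of $S_0$ in $\A$. All shifts use the same $f$ and $f'$. By Lemma \ref{lem:hull_sound} and induction, the projection at the end of a chain therefore depends only on its starting projection and its length. Hence $z_{C,j}$ depends only on the index $i_j$, and we denote it by $Z_{i_j}$. If $z_i$ occurs in no constraint, we put $Z_i=0$. Each $Z_i$ is a projection in $E\A E$.

If $E=0$, then Lemma \ref{lem:hull_sound} shows that every $a_j$ vanishes, which contradicts $o_n=1$. Thus $E\neq0$. By \eqref{eq:test}, the $Z_i$ form a solution of $S$ in the algebra $E\A E$, whose unit is $E$.
\end{proof}

\begin{proof}[Proof of completeness]
Let $M_{4n}$ act on $\C^{2n}\otimes\C^2$, where $\C^{2n}$ has an orthonormal basis $b_j$ indexed by $j\in\Z/2n$. Put $\rho_j=[b_j]\otimes1$. Let $U_j=\operatorname{span}(b_j,b_{j+1})\otimes\C^2$, and identify $U_j$ with $\C^2\otimes\C^2$ by sending $b_j$ to $e_0$ and $b_{j+1}$ to $e_1$. Under this identification $\rho_j$ and $\rho_{j+1}$ become $\pi_0$ and $\pi_1$. Let $\varphi^{(j)}_k$ be the projection supported on $U_j$ which corresponds to $\varphi_k$.

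The whole space is the direct sum of the $U_j$ with $j$ even, and also of the $U_j$ with $j$ odd. Put
$$f_k=1\otimes\sum_{j\text{ even}}\varphi^{(j)}_k,\qquad f'_k=1\otimes\sum_{j\text{ odd}}\varphi^{(j)}_k.$$
Suppose that $x=\sum_{j\text{ even}}p_j\otimes\rho_j$, where the $p_j$ are projections in $\A$. Apply Lemma \ref{lem:hull_complete} on each $U_j$, first for $j$ even and then for $j$ odd, and take direct sums. This solves a shift from $x$, with
$$a=\sum_{j\text{ even}}p_j\otimes(\rho_j+\rho_{j+1}),\qquad x''=\sum_{j\text{ even}}p_j\otimes\rho_{j+2}.$$

Now let $z_0,\ldots,z_{n-1}$ be a solution of $S$ in $\A$, and set
$$D=\sum_{i=0}^{n-1}z_i\otimes\rho_{-2i},\qquad E=1\otimes\rho_0.$$
A chain of $i$ shifts from $D$ ends at a block diagonal projection whose block at $\rho_0$ is $z_i$. Hence $D_{C,j}$ commutes with $E$, we have $z_{C,j}=z_{i_j}\otimes\rho_0$, and \eqref{eq:test} holds. In the chain from $E$ we have $a_j=1\otimes(\rho_{2j}+\rho_{2j+1})$. These $n$ projections are pairwise orthogonal and have sum $1$, so their partial sums give the $o_j$.
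\end{proof}

\section{From constraint systems to colorings}\label{sec:colorings}

It remains to turn planar systems into planar graphs. From now on a coloring means a $3$-coloring. The conversion does not change the algebra.

\subsection{Commutation in colorings}

The commutation statements in the next lemma are due to Ji \cite{Ji}. We include a short proof.

\begin{lem}\label{lem:prism}
Every coloring in an algebra has the following properties.
\begin{enumerate}
\item Measurements at adjacent vertices commute.
\item If $u,v,w$ form a triangle, then $P^u_a+P^v_a+P^w_a=1$ for each color $a$.
\item If $u_0,u_1,u_2$ and $v_0,v_1,v_2$ are triangles and $u_i$ is adjacent to $v_i$ for each $i$, then all six measurements commute.
\end{enumerate}
\end{lem}

\begin{proof}
We first claim that two measurements $(A_i)_{i\in\Z/3}$ and $(B_i)_{i\in\Z/3}$ commute if $[A_i,B_i]=0$ for each $i$. The array of commutators $[A_i,B_j]$ has zero diagonal, and its rows and columns sum to zero. Hence there is an element $K$ with
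$$[A_i,B_{i+1}]=K=-[A_i,B_{i+2}]$$
for all $i$. Any projection $A$ satisfies $A[A,Y]+[A,Y]A=[A,Y]$ for all $Y$. Thus $A_iK+KA_i=K$, and summing over $i$ gives $2K=3K$. This proves the claim, and (1) follows.

In (2), each of the three sums is a projection, and their total over all colors is $3$. So each equals $1$. For (3), fix colors $a$ and $b$. By (2), the families $(P^{u_i}_a)_i$ and $(P^{v_i}_b)_i$ are measurements, and by (1) the claim applies to them.
\end{proof}

Let $Y$ be the crossover graph of \cite{GJS}. It has a vertex $c$ and vertices $m_i,t_i,k_i$ for $i\in\Z/4$. Its edges are those of the triangles $c\,m_im_{i+1}$ and $m_it_ik_i$, together with the edges $k_it_{i+1}$. It is drawn with the wheel on $c$ and the $m_i$ inside the $8$-cycle $t_0k_0t_1k_1t_2k_2t_3k_3$. We call the $t_i$ its terminals.

\begin{lem}\label{lem:classical_crossover}
In every coloring of $Y$ in an algebra, all of the measurements commute, and $P^{t_i}=P^{t_{i+2}}$ for each $i$. Any choice of colors for $t_0$ and $t_1$ extends to an ordinary coloring of $Y$.
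\end{lem}

\begin{proof}
Lemma \ref{lem:prism}(2), applied to the triangles at $c$, gives $P^{m_i}=P^{m_{i+2}}$. Put
$$D^i_a=1-P^{k_i}_a-P^{t_{i+1}}_a.$$
Since $k_i$ and $t_{i+1}$ are adjacent, $D^i$ is a measurement. Using Lemma \ref{lem:prism}(2) again,
$$\sum_iD^i_a=\sum_i\left(1-P^{k_i}_a-P^{t_i}_a\right)=\sum_iP^{m_i}_a=2(1-P^c_a).$$
Multiplying by $P^c_a$ on both sides and using positivity, we find that $D^i_aP^c_a=0$. We may therefore add a vertex $d_i$, adjacent to $c$, $k_i$, and $t_{i+1}$, and color it by $D^i$.

Now Lemma \ref{lem:prism}(3) applies to the triangles $c,m_i,m_{i+1}$ and $d_i,k_i,t_{i+1}$. It follows that every measurement of the coloring commutes with those at $c$, $m_0$, and $m_1$. We may thus restrict to one outcome of the joint measurement of these three. After permuting colors, $c$ has color $0$, and $m_i$ has color $1$ for even $i$ and color $2$ for odd $i$. Then
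$$P^{t_{i+1}}_0\leq1-P^{k_i}_0=P^{t_i}_0$$
for all $i\in\Z/4$, so the four projections $P^{t_i}_0$ equal a single projection $N$. On the range of $N$, every $t_i$ has color $0$. On the range of $1-N$, every $k_i$ has color $0$. In either case the triangles $m_it_ik_i$ determine all remaining colors, and $t_i$ and $t_{i+2}$ agree. This proves the first statement.

Both cases describe proper ordinary colorings of $Y$. In the first $t_0$ and $t_1$ have the same color, and in the second they have different colors. Permuting the colors proves the second statement.
\end{proof}

\subsection{Realizing a relation}

Call a relation $R\subset(\Z/3)^k$ \textbf{invariant} if it is preserved by every permutation of the three colors. We use a theorem of Greenwell and Lov\'asz \cite{GL}. Let $K_3^m$, for $m\geq1$, be the graph on $(\Z/3)^m$ in which two tuples are adjacent when they differ in every coordinate. Then every ordinary $3$-coloring of $K_3^m$ is a coordinate projection followed by a permutation of the colors.

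\begin{lem}\label{lem:relation}
For every nonempty invariant relation $R\subset(\Z/3)^k$ there is a graph $G_R$, drawn in a disk without crossings, with distinct terminals $w_1,\ldots,w_k$ in this order on the boundary, which has the following property. Measurements in $\A$ at the terminals extend to a coloring of $G_R$ in $\A$ if and only if they satisfy $R$.
\end{lem}

\begin{proof}
Index the coordinates of $K_3^{|R|}$ by the elements $r\in R$, and let $v_j$ be the vertex $(r_j)_{r\in R}$. For each $j$, add a new vertex $w_j$ and two more new vertices which are adjacent to each other, to $v_j$, and to $w_j$. This forces $w_j$ to have the color of $v_j$. Call the resulting graph $\Gamma$. By the theorem just quoted, the restrictions of the ordinary colorings of $\Gamma$ to $(w_1,\ldots,w_k)$ are exactly the elements of $R$.

Draw one chord of the disk for each vertex of $\Gamma$, so that every two chords cross once, no three meet at a point, and the chords of $w_1,\ldots,w_k$ begin at boundary points in this order. Replace each crossing by a copy of $Y$, with a pair of opposite terminals on each chord, and identify the facing terminals of consecutive copies along a chord. If two chords correspond to adjacent vertices of $\Gamma$, add an edge between two consecutive terminals of the copy of $Y$ at their crossing. This edge can be drawn just outside that copy. The result is $G_R$, and its terminal $w_j$ is the first vertex on the chord of $w_j$.

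By Lemma \ref{lem:classical_crossover}, a coloring of $G_R$ in $\A$ assigns one measurement to each chord, and these measurements commute. They form a coloring of $\Gamma$, so each nonzero outcome of their joint measurement is an ordinary coloring of $\Gamma$. Hence the terminals satisfy $R$.

Conversely, each $r\in R$ extends to an ordinary coloring of $\Gamma$, and then of $G_R$ by Lemma \ref{lem:classical_crossover}. Given terminal measurements which satisfy $R$, combine these colorings by Lemma \ref{lem:gluing}, using the joint measurement of the terminals.
\end{proof}

\subsection{The graph of a planar system}

Let $S$ be a system whose incidence graph is drawn in a disk without crossings. We allow some variables to have an extra half-edge leading to the boundary, and we count these half-edges among the edges. Variables with no edges may be discarded.

Each vertex $v$ of the incidence graph carries a relation $R_v$ on bits indexed by the edges at $v$. For a constraint it is the given relation, and for a variable it says that all of the bits are equal. A solution of $S$ is then the same as an assignment of projections $p_e$ to the edges which satisfies every $R_v$.

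We encode a bit by whether two colors agree. Place two vertices $e',e''$ side by side on each edge $e$. Let $\widehat{R}_v$ be the set of ways to color the vertices $e',e''$, for all edges $e$ at $v$, such that the bits
$$b_e=\begin{cases}1,&e'\text{ and }e''\text{ have the same color},\\0,&\text{otherwise}\end{cases}$$
lie in $R_v$. This relation is nonempty and invariant. Replace each $v$ by the graph $G_{\widehat{R}_v}$ of Lemma \ref{lem:relation}, using the vertices $e',e''$ in their cyclic order around $v$ as its terminals. We obtain a plane graph $G(S)$.

\begin{prop}\label{prop:graph}
A coloring of $G(S)$ in $\A$ gives a solution of $S$ in $\A$, by the formula
$$p_e=\sum_{a\in\Z/3}P^{e'}_aP^{e''}_a.$$
Conversely, a solution $(p_e)$ of $S$ in $\A$ gives a coloring of $G(S)$ in $\A$ with $P^{e'}=(1,0,0)$ and $P^{e''}=(p_e,1-p_e,0)$.
\end{prop}

\begin{proof}
In a coloring, the terminal measurements at $v$ satisfy $\widehat{R}_v$ by Lemma \ref{lem:relation}. Hence the $p_e$ at $v$ are commuting projections which satisfy $R_v$. Conversely, the stated measurements satisfy each $\widehat{R}_v$, so they extend over each $G_{\widehat{R}_v}$ by the same lemma.
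\end{proof}

\subsection{Lowering the degree}

We follow the method of \cite{GJS}, replacing a vertex of large degree by a chain of small gadgets.

\begin{lem}\label{lem:degree}
Every plane graph $G$ can be converted in polynomial time to a plane graph of maximum degree at most $4$ which has a coloring in exactly the same algebras as $G$. If $G$ is $w$-layered, then the new graph is $w'$-layered, with $w'$ depending only on $w$.
\end{lem}

\begin{proof}
Let $V$ be the graph on $v_1,\ldots,v_8$ in which $v_i$ and $v_j$ are adjacent when $i,j\leq7$ and $|i-j|\in\{1,2\}$, and in which $v_8$ is adjacent to $v_2$ and $v_6$. Draw $v_1,v_3,v_5,v_7$ in a row, $v_2,v_4,v_6$ in a row below it, and $v_8$ at the bottom. The vertices $v_1,v_7,v_8$ lie on the outer face and have degree $2$. The others have degree $4$.

In a coloring of $V$, Lemma \ref{lem:prism}(2) gives $P^{v_i}=P^{v_{i+3}}$ for $1\leq i\leq4$. Thus $P^{v_7}=P^{v_1}$, and
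$$P^{v_8}_a\leq1-P^{v_2}_a-P^{v_3}_a=P^{v_1}_a.$$
Summing over $a$ shows that $P^{v_8}=P^{v_1}$. Conversely, any measurement $(A_a)_a$ at $v_1$ extends to $V$, by taking $P^{v_i}_a=A_{a+i-1}$ for $i\leq7$ and $P^{v_8}_a=A_a$.

Replace each vertex of $G$ of degree $k>4$ by a row of $k$ copies of $V$, identifying $v_7$ in each copy with $v_1$ in the next. Attach the $k$ edges, in order, to the $k$ copies of $v_8$. Put all of the new vertices in the layer of the old one. The result has the required properties.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:crossover}]
Draw two horizontal and two vertical segments across a square. Put a copy of $\Cross$ at each of the four crossings, and join facing terminals by equality constraints. This gives a planar system $S$ with two half-edges on each side of the square. Number the two half-edges on each side $1$ and $2$, so that the two ends of a segment have the same number.

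Start with $G(S)$, which has two pairs $e',e''$ on each side. Number the sides cyclically by $i\in\Z/4$. Place two new vertices $r_i,r'_i$ near the corner between sides $i$ and $i+1$, and a new vertex $t_i$ beyond side $i$. Along side $i$, attach the graph of Lemma \ref{lem:relation} whose terminals are $t_i$, the four vertices on that side, and the four vertices at its two corners, for the following invariant relation:
\begin{itemize}
\item $r_{i-1}$ and $r_i$ have one color, and $r'_{i-1}$ and $r'_i$ have one different color;
\item the first pair $e',e''$ agrees in color exactly when $t_i$ has the color of $r_i$;
\item the second pair agrees in color exactly when $t_i$ has the color of $r'_i$.
\end{itemize}
The four attached graphs form a ring around $G(S)$. We obtain a plane graph $Q$ with the $t_i$ in order on its outer face.

In a coloring of $Q$, all of the $r_i$ carry one measurement $(F_a)_a$, and all of the $r'_i$ carry one measurement $(F'_a)_a$. Let $p_{i,1}$ and $p_{i,2}$ be the projections which Proposition \ref{prop:graph} assigns to the half-edges on side $i$. The relation above gives
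$$P^{t_i}_a=p_{i,1}F_a+p_{i,2}F'_a+(1-p_{i,1}-p_{i,2})(1-F_a-F'_a).$$
By Proposition \ref{prop:cross} we have $p_{i,j}=p_{i+2,j}$, and so $P^{t_i}=P^{t_{i+2}}$.

Now let $(A_a)_a$ and $(B_a)_a$ be given. By Proposition \ref{prop:cross}, the system $S$ has a solution in $\A\otimes M_4$ in which the segments from side $1$ to side $3$ carry $A_0\otimes1$ and $A_1\otimes1$, and the other two carry $B_0\otimes1$ and $B_1\otimes1$, in that order. Color $G(S)$ by Proposition \ref{prop:graph}. Give every $r_i$ the constant color $0$ and every $r'_i$ the constant color $1$. Give $t_1,t_3$ the measurement $(A_a\otimes1)_a$, and give $t_2,t_4$ the measurement $(B_a\otimes1)_a$. The terminals of each attached graph then satisfy its relation, so Lemma \ref{lem:relation} completes the coloring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Apply Lemma \ref{lem:ternary} to $\mathcal{G}$, and let $n$ be the number of variables obtained. We may assume that $n\geq1$. Then apply Proposition \ref{prop:width} and Corollary \ref{cor:planarize}. We obtain a planar system $S$ which is $w$-layered for an absolute constant $w$. A solution of $S$ in $\A$ gives a perfect strategy in a nonzero corner $e\A e$. A perfect strategy in $\A$ gives a solution of $S$ in $\A\otimes M_d$, where $d=16n$.

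The degrees in the incidence graph of $S$ are less than $3w$. Hence only finitely many relations $\widehat{R}_v$ can occur, and $G(S)$ is assembled from a fixed finite list of graphs. Put the non-terminal vertices of $G_{\widehat{R}_v}$ in the layer of $v$, and put $e',e''$ in the earlier of the layers containing the ends of $e$. This is a layering of $G(S)$ whose width is bounded by an absolute constant.

Let $G$ be the graph obtained from $G(S)$ by Lemma \ref{lem:degree}. It is planar, it has maximum degree at most $4$, and its bandwidth is bounded by an absolute constant $B$. By Proposition \ref{prop:graph} and Lemma \ref{lem:degree}, it has a coloring in an algebra exactly when $S$ has a solution there. Every step takes polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
In the definition of type $qc$ we may assume that the tracial state is faithful, by passing to a quotient. Each of the four classes of algebras is then closed, up to isomorphism, under tensoring with $M_d$ and under passing to nonzero corners. For $\mathcal{R}^\omega$ this is the standard fact that its amplifications are isomorphic to it. Thus, in Theorem \ref{thm:universal}, we have $\chi_t(G)\leq3$ if and only if $\mathcal{G}$ has a perfect strategy of type $t$. Taking $\A=\C$ in the soundness statement, we also see that $\chi(G)\leq3$ implies that $\mathcal{G}$ has a classical perfect strategy.

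Any system can be regarded as a synchronous game. The questions are its constraints, the answers are the tuples in their relations, and the forbidden pairs are those which disagree on a common variable. We may therefore apply the following known results.

It is undecidable whether a system of parity constraints has a solution of type $t$. For $t=q,qa$ this is proved in \cite{Slofstra19}. For $t=qc$ it is proved in \cite{Slofstra20}, and for such systems the types $qc$ and $C^*$ are equivalent \cite{CLS}. See \cite{KPS} for the passage from linear system games to synchronous games. Moreover, by \cite{JNVWY} one can compute from a Turing machine a synchronous game which has a perfect strategy of type $q$ exactly when the machine halts. The condition $\chi_q(G)\leq3$ is recursively enumerable, since for each fixed dimension it is a sentence in the first-order theory of $\R$. This proves the first statement.

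For the second, there are games with a perfect strategy of type $q$ but no classical one \cite{Mermin}, of type $qa$ but not $q$ \cite{Slofstra19,KPS}, of type $qc$ but not $qa$ \cite{JNVWY}, and of type $C^*$ but not $qc$ \cite{PS}. For the corresponding graphs, the right side of the relevant inequality in \eqref{eq:chain} is at most $3$ and the left side is at least $4$. By Brooks' theorem, $\chi(G)\leq4$. The graph is not bipartite, so it has no $2$-coloring in any algebra. The two sides are therefore exactly $4$ and $3$.
\end{proof}

\appendix
\section{Computational example}

We write out one ladder, and use ladders to give a direct example of a planar graph with $\chi_q<\chi$.

For the inner product $3/5$, the proof of Lemma \ref{lem:ladder} produces the following pairs of vectors, which span the ranges of $p_i$ and $q_i$.
$$
\begin{array}{c|c|c}
i&\text{vectors}&\text{inner product}\\ \hline
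0&(2,\pm1,0)/\sqrt5&3/5\\
1&(\sqrt3,0,\pm1)/2&1/2\\
2&(\sqrt2,\pm1,0)/\sqrt3&1/3\\
3&(1,0,\pm1)/\sqrt2&0
\end{array}
$$
The squared inner product of a vector in row $i$ with a vector in row $i+1$ equals the last entry of row $i$. This is the condition for the projections $c_e$ and $d_e$ to commute.

Now consider the system $S$ with the constraints
$$x+y=1,\qquad f_1+\cdots+f_4=1,\qquad f'_1+\cdots+f'_4=1,$$
together with the eight ladders $\Lad(x,f_k)$ and $\Lad(y,f'_k)$. Its incidence graph consists of two bundles of four parallel strands, joined by a path from $x$ to $y$, so it is planar.

There is no solution in $\C$. Some $f_k$ and some $f'_l$ would equal $1$, and transversality would then force $x=y=0$. On the other hand, the proof of Lemma \ref{lem:hull_complete} shows that
$$x=\pi_0,\qquad y=\pi_1,\qquad f_k=f'_k=\varphi_k$$
extends to a solution in $M_4$. Applying Proposition \ref{prop:graph} and Lemma \ref{lem:degree}, we obtain a planar graph of maximum degree $4$ and chromatic number $4$ which has a $3$-coloring by $4\times4$ matrices.

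\end{document}
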